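\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\rc}{\rho_{\rm crit}}
\newcommand{\bk}{\bar\kappa}
\newcommand{\one}{\mathbf 1}

\title[The critical exponent for time-dependent tails]{The critical exponent for self-similar solutions to coagulation equations with time-dependent tails and homogeneity smaller than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study self-similar solutions with finite mass to Smoluchowski's coagulation equation, for kernels homogeneous of degree $\gamma<1$ with $K(x,1)\sim x^{\gamma-1}$ as $x\to0$. Bonacini, Niethammer and Vel\'azquez constructed profiles with tail $x^{-2-\rho}$ for small $\rho$. They conjectured that such profiles exist up to a critical exponent $\rc$, at which there is an exponentially bounded one. We prove existence for all $\rho\le\rc$, and show that the critical profile decays exponentially exactly when $\rc<\infty$. This is the case if $x^{1-\gamma}K(x,1)=1+O(x^\delta)$ with $\delta>\frac12$, and it can fail for $\delta=\frac12$. For the sum kernel the admissible exponents form the interval $(0,1]$. In general they need not form an interval.
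\end{abstract}

\maketitle

\section{Introduction}

In Smoluchowski's model of coalescence, the density $f(x,t)$ of clusters of size $x>0$ evolves by
\begin{equation}\label{smol}
\partial_tf(x,t)=\frac12\int_0^xK(x-y,y)f(x-y,t)f(y,t)\de y-f(x,t)\int_0^\infty K(x,y)f(y,t)\de y .
\end{equation}
For homogeneous kernels $K$, the long-time behaviour is expected to be described by self-similar solutions. These are completely understood for the solvable kernels \cite{MP04}. For homogeneity $\gamma<1$, profiles with finite mass were constructed in \cite{EMR05,FL05}, and profiles with infinite mass in \cite{NV13,NTV16}. All these constructions require $K(x,y)$ to grow sublinearly in the larger variable.

This paper concerns the borderline case of linear growth, $K(x,1)\sim x^{-a}$ as $x\to0$ with $a=1-\gamma$, which was studied formally in \cite{vD87,vDE88}. The model example is the sum kernel $xy^{-a}+yx^{-a}$. To our knowledge, the only existence theorem for general kernels of this class is due to Bonacini, Niethammer and Vel\'azquez \cite{BNV18}. By a contraction argument they found, for all sufficiently small $\rho>0$, a profile with finite mass and tail $x^{-2-\rho}$. They conjectured that there is $\rc\in(0,\infty]$ such that these profiles exist for all $\rho<\rc$, and that an exponentially bounded profile exists for $\rho=\rc$.

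The same authors treated homogeneity one in \cite{BNV19}, following a conjecture in \cite{HNV16}. There they also proved nonexistence for large $\rho$ under a sign condition on the kernel. For the opposite sign they predicted formally that $\rc$ may be infinite, with a stretched exponential tail. In \cite[Remark 1.4]{BNV19} they asked whether a single critical value separates existence from nonexistence.

We settle the conjecture of \cite{BNV18}, and answer the last question in the setting $\gamma<1$.

\subsection*{Self-similar solutions}
Throughout the paper $a=1-\gamma>0$, and
\begin{gather}
K\in C((0,\infty)^2)\text{ is nonnegative, symmetric and homogeneous of degree }\gamma,\label{K1}\\
\kappa(s):=s^aK(s,1)\to1\quad\text{as }s\to0.\label{K2}
\end{gather}
Thus $K(x,y)=xy^{-a}\kappa(y/x)$ for $y\le x$, and kernels correspond to nonnegative functions $\kappa\in C([0,1])$ with $\kappa(0)=1$. The kernel may vanish on the diagonal. In \cite{BNV18} it is also assumed that, for some $\delta\in(0,1)$,
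\begin{equation}\label{K3}
|\kappa(s)-1|\le K_0s^\delta\qquad\text{for }s\in[0,1].
\end{equation}
We use \eqref{K3} only where this is stated.

A \emph{profile} is a measurable function $\Phi\ge0$ such that
\begin{equation}\label{eq}
x^2\Phi(x)=\int_0^x\int_{x-y}^\infty K(y,z)\,y\,\Phi(y)\Phi(z)\de z\de y\quad\text{a.e.},\qquad\int_0^\infty x\Phi(x)\de x=1 .
\end{equation}
It gives the self-similar solution $f(x,t)=(at)^{-2/a}\Phi((at)^{-1/a}x)$ of \eqref{smol}. We will see that the moment $m=\int_0^\infty x^\gamma\Phi\de x$ always lies in $(0,1]$. The \emph{exponent} of $\Phi$ is
\[
\rho=\frac m{1-m}\in(0,\infty].
\]
This agrees with the normalization $m=\rho/(1+\rho)$ of \cite{BNV18}. We call a profile \emph{thin} if $\int_1^\infty x^q\Phi\de x<\infty$ for all $q$.

\subsection*{Main results}

\begin{theorem}\label{thm:main}
Assume \eqref{K1} and \eqref{K2}. Every profile is positive and continuous (after a change on a null set), and satisfies
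\begin{equation}\label{origin}
\lim_{x\to0}x^a\ln\Phi(x)=-1/a .
\end{equation}
Thin profiles exist, and among their exponents there is a smallest one, $\rc\in(0,\infty]$. Moreover:
\begin{enumerate}
\item[(i)] For every $\rho\in(0,\rc)$ there is a profile with exponent $\rho$. Every such profile has the form $\Phi(x)=\ell(x)x^{-2-\rho}$ with $\ell$ slowly varying at infinity. If \eqref{K3} holds, then $\ell(x)\to k\in(0,\infty)$.
\item[(ii)] Every thin profile with finite exponent, in particular the critical one if $\rc<\infty$, satisfies $x^{-1}\ln\Phi(x)\to-\theta$ as $x\to\infty$. Here $\theta$ is the unique positive solution of
\begin{equation}\label{theta}
\int_0^\infty(e^{\theta y}-1)\,y^{-a}\Phi(y)\de y=\theta .
\end{equation}
\item[(iii)] If $\rc=\infty$, no profile is exponentially bounded. If in addition \eqref{K3} holds, then every thin profile is $O(e^{-cx^\delta})$ as $x\to\infty$, for some $c>0$.
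\end{enumerate}
\end{theorem}

Under \eqref{K3}, the solutions in (i) have the time-dependent tail $f(x,t)\sim k(at)^{\rho/a}x^{-2-\rho}$. The limit \eqref{origin} sharpens the bounds at the origin in \cite[Theorem 1.1]{BNV18}. The first half of the conjecture is therefore always true, and an exponentially bounded profile exists precisely when $\rc<\infty$. The next theorem identifies the H\"older exponent that guarantees this.

\begin{theorem}\label{thm:half}
\begin{enumerate}
\item[(i)] Assume \eqref{K1}, \eqref{K2} and $\liminf_{s\to0}(\kappa(s)-1)/\sqrt s>-\sqrt2$. This holds, in particular, under \eqref{K3} with $\delta>\frac12$. Then $\rc<\infty$, and there is no profile with sufficiently large exponent.
\item[(ii)] There is an absolute constant $A_0$ such that, for all $a>0$ and $A\ge A_0$, the kernel
\begin{equation}\label{KA}
K(x,y)=\frac{xy^{-a}}{1+A\sqrt{y/x}}+\frac{yx^{-a}}{1+A\sqrt{x/y}},
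\end{equation}
which satisfies \eqref{K3} with $\delta=\frac12$, has $\rc=\infty$. More precisely, each of its profiles satisfies $\int_0^\infty e^{C\sqrt x}x\Phi\de x=\infty$ for some $C$.
\end{enumerate}
\end{theorem}

Finally, we ask whether profiles can exist above $\rc$.

\begin{theorem}\label{thm:range}
\begin{enumerate}
\item[(i)] Let $a,r>0$ and
\[
K(x,y)=(1+r)\,\frac{x^{1+r}y^\gamma+y^{1+r}x^\gamma}{(x+y)^{1+r}-x^{1+r}-y^{1+r}} .
\]
Then $\rc=r$, and a profile with exponent $\rho$ exists if and only if $0<\rho\le r$. The case $r=1$ is the sum kernel $xy^{-a}+yx^{-a}$.
\item[(ii)] For every sufficiently large $a$ there are a positive kernel satisfying \eqref{K1}--\eqref{K3} and numbers $\rc<\rho_1<\rho_2<\infty$ such that no profile has exponent $\rho_1$, while some thin profile has exponent $\rho_2$. In particular, this kernel has two different exponentially decaying profiles.
\end{enumerate}
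\end{theorem}

We do not address uniqueness for a given $\rho$, nor the prefactor of the exponential tail, for which see the formal analysis in \cite{vD87}.

After a heuristic discussion in Section~\ref{s:heur}, we construct profiles in Section~\ref{s:fp}, using estimates collected in Section~\ref{s:est}. Discretization followed by compactness goes back, for this equation, to \cite{FL05}. Adjusting a free parameter in a truncated problem is a familiar device for travelling waves \cite{BNS85}. Here the parameter is the strength of a mass source at the largest size. Sections~\ref{s:zero} and~\ref{s:inf} describe arbitrary profiles at $0$ and at $\infty$, and complete the proof of Theorem~\ref{thm:main}. For kernels with sublinear growth, related results are in \cite{CM11} (small sizes) and \cite{NV14} (existence of the exponential rate when $\gamma=0$). Theorems~\ref{thm:half} and~\ref{thm:range} are proved in Sections~\ref{s:half} and~\ref{s:range}.

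\section{Heuristics}\label{s:heur}

Nothing in this section is used in the proofs. Let $G(x)=\int_x^\infty y\Phi\de y$. A large cluster grows mainly by absorbing clusters of size of order one. Expanding \eqref{eq} in the size of the small partner, as is done in \cite{BNV19} for homogeneity one, gives for large $x$
\[
\tfrac12V\,xG''+(1-\beta(x))\,xG'+mG\approx0,\qquad\beta(x)=\int_0^x\kappa(y/x)y^\gamma\Phi(y)\de y,
\]
where $V$ is a positive constant and $\beta(x)\to m$.

For $m<1$ there is a slow solution $x^{-\rho}$ and an exponentially decaying one. The slow solution describes mass arriving from infinity in self-similar variables. We therefore supply mass at a very large size, and tune the supply so that $m$ takes a prescribed value. If this fails, the supply is switched off and we obtain a thin profile with a smaller $m$.

For $m=1$ the solutions oscillate unless $1-\beta(x)\gtrsim x^{-1/2}$. This explains the threshold $\delta=\frac12$.

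\section{Existence of profiles via a finite-dimensional fixed point}\label{s:fp}

Fix $\bk\ge1$ and $s_0\in(0,\frac14]$ such that $\kappa\le\bk$ on $[0,1]$ and $\kappa\ge\frac12$ on $[0,s_0]$. In particular $K(x,y)\le\bk(xy^{-a}+yx^{-a})$. For a probability measure $\mu$ on $(0,\infty)$ we write
\[
\nu=x^{-a}\mu,\quad m=\nu((0,\infty)),\quad F(x)=\nu((0,x]),\quad G(x)=\mu((x,\infty)),\quad N_q=\int x^q\de\mu .
\]
We often use that $\nu((x,\infty))\le x^{-a}$, and that $N_1\ge1$ if $m\le1$, by Jensen's inequality.

To a profile we associate $g=x\Phi$, $\mu=g\de x$ and $J=xg$. If we call the smaller cluster $y$ and the larger one $z$, equation \eqref{eq} becomes
\begin{equation}\label{flux}
J(x)=\iint_{y<z}\kappa(y/z)\Big[\one_{\{y<x<z\}}+\frac{z+y}y\one_{\{z<x<z+y\}}\Big]\nu(\mathrm dy)\,g(z)\de z .
\end{equation}
For nondecreasing $\psi\in C^1((0,\infty))$, Tonelli's theorem gives
\begin{equation}\label{weak}
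\begin{split}
\int x\psi'\de\mu&=\iint\frac{K(x,y)}y[\psi(x+y)-\psi(x)]\,\mu(\mathrm dx)\mu(\mathrm dy)\\
&=\int\!\!\int_0^x\kappa(y/x)\,D\psi(x,y)\,\nu(\mathrm dy)\mu(\mathrm dx),
\end{split}
\end{equation}
where
\[
D\psi(x,y)=\frac xy[\psi(x+y)-\psi(x)]+\psi(x+y)-\psi(y).
\]
For $\psi=x^q$ we have $D\psi=x^q\Lambda_q(y/x)$, with $\Lambda_q(s)=\big((1+s)^{q+1}-1-s^{q+1}\big)/s$. The choice $\psi=x$ shows that
\begin{equation}\label{mlow}
m\ge1/(2\bk)\qquad\text{for every profile with }N_1<\infty .
\end{equation}

\begin{theorem}[Alternative]\label{thm:alt}
For every $m_0\in(0,1]$ there is either a profile with $m=m_0$, or a thin profile with $m<m_0$.
\end{theorem}

\begin{proof}
\emph{Step 1: the discrete problem.} Take $n\ge2$ with $n^{-a}<m_0$. Put $h=1/n$ and $x_i=ih$ for $1\le i\le n^2$. We identify a probability vector $p$ with $\mu=\sum p_i\delta_{x_i}$. For $\e\in[0,E]$ and $1\le i<n^2$ let
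\[
W_i=ip_{i+1}-\sum_{k\le i}\sum_{j>i-k}\frac{K(x_k,x_j)}{x_j}p_kp_j-\e\sum_{k\le i}p_k,
\]
and set $W_0=W_{n^2}=0$. The numbers $V_i=W_i-W_{i-1}$ have sum zero. Every negative term in $V_i$ contains the factor $p_i$, so $V_i\ge-Cp_i$ with $C=C(n,E)$.

Let $\Pi$ be the projection of $\R$ onto $[0,E]$. The continuous map
\[
(p,\e)\mapsto\big(p+V/C,\ \Pi(\e+m-m_0)\big)
\]
sends the product of the simplex and $[0,E]$ into itself. By Brouwer's theorem it has a fixed point $(\mu_n,\e_n)$, at which all $W_i$ vanish.

The equation $W_{n^2-1}=0$ gives $\e_n(1-p_{n^2})\le n^2$. If $\e_n=E$, then $m_n\le n^{-a}+n^{a+2}/E<m_0$ for large $E$, which is incompatible with being a fixed point. For such $E$ we conclude that
\begin{equation}\label{compl}
m_n\le m_0,\qquad\e_n(m_0-m_n)=0 .
\end{equation}
Multiplying $W_i=0$ by $\psi(x_{i+1})-\psi(x_i)$ and summing, we get
\begin{equation}\label{dweak}
\begin{split}
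\int(x-h)\frac{\psi(x)-\psi(x-h)}h\de\mu_n={}&\iint\frac{K(x,y)}y\big[\psi(\min\{x+y,n\})-\psi(x)\big]\de\mu_n\de\mu_n\\
&+\e_n\int[\psi(n)-\psi(x)]\de\mu_n .
\end{split}
\end{equation}

\emph{Step 2: compactness.} If $\e_n=0$, then \eqref{dweak} with $\psi=x$ gives $N_1-h\le2\bk m_nN_1$, whence $m_n\ge1/(4\bk)$. So in all cases $m_n\ge\min\{m_0,1/(4\bk)\}$. We claim that $\mu_n$ satisfies
\begin{equation}\label{star}
\mu((x,2x])\ge\tfrac18F(s_0x)G(2x)\qquad\text{for all }x>0 .
\end{equation}
The right-hand side vanishes if $x<4h$ or $2x\ge n$. Otherwise there are at least $x/(2h)$ indices with $x\le x_i<x_{i+1}\le2x$. For each of them $i\le2x/h$, and $W_i=0$ gives $ip_{i+1}\ge\frac12F(s_0x_i)G(x_i)$. Summing proves \eqref{star}.

By Lemma~\ref{lem:comp}, along a subsequence $\mu_n\to\mu$ narrowly and $m_n\to m\le m_0$. By tightness there is $X$ such that $\sum_{k\le i}p_k\ge\frac12$ for $i\ge Xn$. Hence $p_{i+1}\ge\e_n/(2i)$ for $Xn\le i<n^2$, and so $\e_n=O(1/\ln n)$. Now \eqref{dweak} and Lemma~\ref{lem:limit} show that $\mu$ comes from a profile.

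\emph{Step 3: the case $m<m_0$.} By \eqref{compl}, $\e_n=0$ for large $n$. Take $\psi=x^q$ with $q\ge1$ in \eqref{dweak}. Convexity on the left and symmetrization on the right give \eqref{momineq} below. By Lemma~\ref{lem:mom}, $N_q(\mu)<\infty$ for all large $q$, so the profile is thin.
\end{proof}

\begin{remark}\label{rm:theta}
In Section~\ref{s:range} the kernel will depend on the solution. Let $\kappa^t=\kappa+t\tilde\kappa$, where $0\le\tilde\kappa\in C([0,1])$ and $\tilde\kappa(0)=0$. Let $\Theta$ be a narrowly continuous function on finite measures, with values in $[0,1]$. In Step~1 we may use the kernel $\kappa^{\Theta(\nu)}$, since it depends continuously on $p$. Steps~2 and~3 are unchanged, because the lemmas of Section~\ref{s:est} allow varying kernels. Thus Theorem~\ref{thm:alt} holds with a profile of $\kappa^t$ for which $t=\Theta(\nu)$.
\end{remark}

\section{Technical estimates}\label{s:est}

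By \eqref{flux}, every profile satisfies
\begin{equation}\label{FG}
J(x)\ge\tfrac12F(s_0x)G(x).
\end{equation}
Since $G>0$ near the origin, this shows that $m<\infty$. Integrating \eqref{FG} against $\mathrm dx/x$ gives \eqref{star}. So the next lemma applies to profiles.

\begin{lemma}\label{lem:comp}
Let $\mu$ be a probability measure satisfying \eqref{star} and $0<m_-\le m\le m_+$. Then
\[
G(x)\le Cx^{-c},\qquad N_{-q}\le C_q\quad\text{for all }q>0,
\]
with positive constants depending only on $a,s_0,m_\pm$ (and $q$). Any sequence of such measures has a subsequence along which $\mu_n\to\mu$ and $\nu_n\to\nu=x^{-a}\mu$ narrowly on $(0,\infty)$.
\end{lemma}

\begin{proof}
For large $x$ we have $F(s_0x)\ge m_-/2$. Then \eqref{star} gives $G(x)\ge(1+m_-/16)G(2x)$, which proves the first bound.

Next, $1-G(2x)\le(2x)^aF(2x)\le(2x)^am_+$. For small $x$ we thus have $G(2x)\ge\frac12$, and \eqref{star} gives $F(s_0x)\le16(2x)^aF(2x)$. For any $q$, it follows that $F(s_0x)\le(s_0/2)^qF(2x)$ when $x$ is small enough. Iteration yields $F(x)\le C_qx^q$, and hence the second bound. The last assertion follows from tightness and the uniform integrability of $x^{-a}$.
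\end{proof}

\begin{lemma}\label{lem:limit}
Let $\mu_n\to\mu$ as in Lemma~\ref{lem:comp}. Let $K_n$ be kernels with $\kappa_n\le\bk$ and $\kappa_n\to\kappa$ locally uniformly on $(0,1]$. Suppose that
\[
\int x\psi'\de\mu_n-\iint\frac{K_n(x,y)}y[\psi(x+y)-\psi(x)]\de\mu_n\de\mu_n\to0
\]
whenever $\psi'\in C_c((0,\infty))$. Then $\mu=x\Phi\de x$ for a profile $\Phi$ of $K$.
\end{lemma}

\begin{proof}
We have $|\psi(x+y)-\psi(x)|\le C\min\{1,y/x\}$. The integrands in the double integral are therefore bounded by $C(x^{-a}+y^{-a})$, which is uniformly integrable, and they converge locally uniformly. So $\mu$ satisfies the first identity in \eqref{weak} for these $\psi$. By Fubini's theorem, this says that the measure $x\mu$ has the density $\iint_{y<x<y+z}z^{-1}K(y,z)\,\mu(\mathrm dy)\mu(\mathrm dz)$. This is \eqref{eq}.
\end{proof}

\begin{lemma}\label{lem:mom}
Let $\kappa_n$ lie in a compact subset of $C([0,1])$, with $\kappa_n(0)=1$, and let $h_n\to0$. Let $\mu_n$ be probability measures with $m_n\to m<1$, and let $q\ge1$ satisfy $(q+1)m<q$. If $N_q(\mu_n)<\infty$ and
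\begin{equation}\label{momineq}
q\int(x-h_n)_+^q\de\mu_n\le\int x^q\int_{(0,x]}(\kappa_n\Lambda_q)(y/x)\,\nu_n(\mathrm dy)\,\mu_n(\mathrm dx),
\end{equation}
then $N_q(\mu_n)$ is bounded.
\end{lemma}

\begin{proof}
The functions $\kappa_n\Lambda_q$ are uniformly bounded, and tend to $q+1$ as $s\to0$ uniformly in $n$. Also $\nu_n((\sqrt x,\infty))\le x^{-a/2}$. So the inner integral is bounded, and is at most $(q+1)m_n+o(1)$ as $x\to\infty$, uniformly in $n$. Hence there are $X,c>0$ such that it is at most $q(1-h_n/x)^q-c$ for $x\ge X$ and large $n$. Then \eqref{momineq} gives $c\int_{x\ge X}x^q\de\mu_n\le CX^q$.
\end{proof}

\section{Asymptotic decay of the profiles at the origin}\label{s:zero}

\begin{theorem}[Decay at $0$]\label{thm:zero}
Every profile has a positive continuous representative, which satisfies \eqref{flux} everywhere. With $\lambda(x)=\int_0^\infty K(x,z)\Phi(z)\de z$, there is $c>0$ such that
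\[
\lambda(x)\sim x^{-a},\qquad\Phi(x)\sim\frac c{x^2}\exp\Big(-\int_x^1\frac{\lambda(y)}y\de y\Big)\qquad\text{as }x\to0 .
\]
In particular \eqref{origin} holds.
\end{theorem}

\begin{proof}
The bracket in \eqref{flux} is at most $1+2x/y$, and $\int y^{-1}\de\nu<\infty$ by Lemma~\ref{lem:comp}. By dominated convergence the right-hand side of \eqref{flux} is continuous, and we take it as the definition of $J$. In the same way,
\[
\lambda(x)=x^{-a}\int_x^\infty\kappa(x/z)g(z)\de z+x\int_0^x\kappa(z/x)z^{-1}\nu(\mathrm dz)
\]
is continuous and asymptotic to $x^{-a}$.

Put $I(x)=\int_0^x\lambda g$. Equation \eqref{eq} reads $J=I-R$, where
\[
0\le R(x)=\iint_{y<z,\ y+z<x}\kappa(y/z)\frac{z+y}y\,\nu(\mathrm dy)g(z)\de z\le Cx\int_0^xg .
\]
In particular $0\le I'=\lambda J/x\le\lambda I/x$. If $I$ vanished at some point of $(0,\infty)$, it would vanish identically by Gronwall's lemma. Hence $I>0$.

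For small $x$ we have $\int_0^xg\le2x^aI(x)$. Therefore $J=I(1+O(x^{1+a}))$ and $(\ln I)'=\lambda/x+O(1)$. This proves the asymptotics.

It follows that $F>0$ on $(0,\infty)$. By \eqref{FG}, $J>0$ on $(0,X)$, where $X=\sup\operatorname{supp}g$. If $X$ were finite, \eqref{flux} would give $J(X)\ge\frac12\int_0^{s_0X/2}\int_{X-y}^Xg(z)\de z\,\nu(\mathrm dy)>0$, contradicting continuity.
\end{proof}

\section{Asymptotic decay of the profiles at infinity}\label{s:inf}

\begin{theorem}[Fat tails]\label{thm:fat}
If a profile is not thin, then $m<1$ and $\Phi(x)=\ell(x)x^{-2-\rho}$ with $\ell$ slowly varying. Under \eqref{K3}, $\ell$ has a finite positive limit.
\end{theorem}

\begin{proof}
\emph{Step 1: a smoothed tail.} Choose $q\ge1$ with $N_q=\infty$. If $m<1$, take also $q>\rho+1$. Let $\chi(z)=\min\{z,1\}^q$ and $\psi(z)=\int_0^z\chi(t)\de t/t$, so that $\chi\le q\psi$. Define
\[
S(X)=\int\psi(x/X)g(x)\de x,\qquad T(X)=\int\chi(x/X)g(x)\de x=-XS'(X).
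\]
These are finite by Lemma~\ref{lem:comp}, and $X^qS(X)\to\infty$ as $X\to\infty$. With $z=x/X$ and $s=y/x$,
\[
D[\psi(\cdot/X)](x,y)=\frac{1+s}s\int_1^{1+s}\chi(tz)\frac{\de t}t+\psi(z)-\psi(y/X).
\]
The first term lies between $\chi(z)$ and $(1+s)^q\chi(z)$. Hence \eqref{weak} gives
\begin{equation}\label{TS}
|(1-m)T(X)-mS(X)|\le C\int\epsilon(x)\psi(x/X)g(x)\de x,
\end{equation}
where
\[
\epsilon(x)=\int_0^x\big(|\kappa(y/x)-1|+y/x\big)\nu(\mathrm dy)+x^{-a}.
\]
The summand $x^{-a}$ accounts both for $\nu((x,\infty))$ and for the term $\psi(y/X)$.

We have $\epsilon(x)\to0$ as $x\to\infty$, and bounded values of $x$ contribute $O(X^{-q})$ to \eqref{TS}. So the right-hand side is $o(S(X))$. Since $m>0$, this forces $m<1$ and $-XS'/S=T/S\to\rho$. Thus $S$ and $T$ are regularly varying with index $-\rho$.

Under \eqref{K3}, fix $0<\eta<\min\{a,\delta\}$. Then $\int y^\eta\de\nu<\infty$, so $\epsilon(x)\le C(x^{-\eta}+x^{-a})$. Also $\psi(z)\le Cz^{\rho+\eta/2}$, and $N_p<\infty$ for every $p<\rho$. The right-hand side of \eqref{TS} is therefore $O(X^{-\rho-\eta/2})$. It follows that $XS'/S=-\rho+O(X^{-\eta/4})$, and $X^\rho S(X)$ has a finite positive limit.

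\emph{Step 2: removing the smoothing.} The monotone density theorem \cite[Theorem 1.7.2]{BGT} states that if $U(v)=\int_0^vu$ is regularly varying with index $\alpha>0$ and $u$ is monotone, then $vu(v)\sim\alpha U(v)$. Since $X^qT(X)=\int_0^{X^q}G(v^{1/q})\de v$, we obtain $G\sim(1-\rho/q)T$.

Now let $u=J/G$. Dividing \eqref{flux} by $G(x)$ gives, as $x\to\infty$,
\[
u(x)=m+o(1)+\int_0^x\frac1y\int_{\max\{y,x-y\}}^x\kappa(y/z)\Big(1+\frac yz\Big)\frac{G(z)}{G(x)}\,u(z)\de z\,\nu(\mathrm dy).
\]
The last term integrates $u$ over $[x/2,x]$ against a nonnegative weight. By regular variation and dominated convergence, the total weight tends to $m<1$. So for some $m'<1$ and $X$, and all $Y>X$, we have $\sup_{[X,Y]}u\le2+m'\sup_{[X/2,Y]}u$. Hence $u$ is bounded at infinity. Then $\limsup u\le m+m\limsup u$ and $\liminf u\ge m+m\liminf u$. Thus $u\to\rho$, that is, $\Phi\sim\rho x^{-2}G$.
\end{proof}

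Lower bounds will come from a minimum principle. We read $(e^{ty}-1)/(ty)$ as $1$ when $t=0$.

\begin{lemma}\label{lem:min}
Let $\Phi$ be a profile, $t\in\R$ and $0<2Y\le X<X'$. Suppose that $\kappa(y/z)\ge b_*(y)\ge0$ for $y\le Y$ and $z\in[X-Y,X']$, and that
\[
\int_0^Yb_*(y)\frac{e^{ty}-1}{ty}\,\nu(\mathrm dy)>1 .
\]
Then $e^{tx}J(x)\ge\min_{z\in[X-Y,X]}e^{tz}J(z)$ for $x\in[X,X']$.
\end{lemma}

\begin{proof}
On $[X,X']$, \eqref{flux} gives $J(x)\ge\int_0^Yb_*(y)y^{-1}\int_{x-y}^xJ(z)\de z\,\nu(\mathrm dy)$. Let $c>0$ be smaller than the minimum. At a first point $x\in[X,X']$ with $e^{tx}J(x)=c$, this inequality would give $c>c$.
\end{proof}

\begin{theorem}[Thin tails]\label{thm:thin}
For a thin profile let
\[
\theta=\sup\Big\{t\ge0:\int e^{tx}g\de x<\infty\Big\},\qquad\Gamma(t)=\int\frac{e^{ty}-1}{ty}\,\nu(\mathrm dy).
\]
Then $\theta<\infty$, $\Gamma(\theta)=1$, and $x^{-1}\ln\Phi(x)\to-\theta$ as $x\to\infty$. In particular $m=\Gamma(0)\le1$, and $\theta>0$ if and only if $m<1$.
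\end{theorem}

\begin{proof}
\emph{Step 1: $\Gamma(\theta)\le1$.} Suppose that $\Gamma(t)>1$ for some $t\ge0$. Lemma~\ref{lem:min} applies with $Y$ large, $b_*$ a constant slightly less than $1$, $X$ large and $X'$ arbitrary. It gives
\begin{equation}\label{lower}
J(x)\ge ce^{-tx}\qquad\text{for large }x,
\end{equation}
and so $\int e^{tx}g=\infty$. This is impossible for $t=0$ and for $t<\theta$. Since $\Gamma(t)\to\infty$ as $t\to\infty$, we get $\theta<\infty$. By monotone convergence, $\Gamma(\theta)\le1$.

\emph{Step 2: $\Gamma(\theta)=1$.} Suppose that $\Gamma(\theta)=1-4\eta$ with $\eta>0$, and let $q\ge\bk/\eta$. Call a continuous nondecreasing weight $w$ admissible if
\[
1\le w(x)\le e^{(\theta+1)x},\qquad w(x+y)\le w(x)w(y),\qquad\int x^qwg<\infty .
\]
Put $\bar w(y)=y^{-1}\int_0^yw$ and $\psi(x)=\int_0^xqt^{q-1}w(t)\de t$. Then $D\psi\le q(x+y)^qw(x)\bar w(y)+x^qw(x)$, and \eqref{weak} yields
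\[
\int x^qwg\le\int x^qwE_wg,\qquad E_w(x):=\int_0^x\kappa(y/x)\Big(1+\frac yx\Big)^q\bar w(y)\,\nu(\mathrm dy)+\frac\bk q .
\]
Let $w_0=e^{\theta x}$. The function $E_{w_0}$ is bounded, and by dominated convergence $E_{w_0}\le1-2\eta$ for large $x$. Consequently there is $Z_0=Z_0(q)$ such that
\begin{equation}\label{Z0}
w\text{ admissible and }E_w\le E_{w_0}+\eta\quad\Longrightarrow\quad\int x^qwg\le Z_0 .
\end{equation}
Taking $w=e^{tx}$ with $t\uparrow\theta$, we see that $\int x^qw_0g<\infty$ for all large $q$. If $\theta=0$, this holds because the profile is thin.

Now fix $q$. We use partial sums of the exponential series, as in \cite{ACGM13}. For $\e\in[0,1]$, the weight $w(x)=w_0(x)\sum_{k\le n}(\e x)^k/k!$ is admissible, and $Z(\e)=\int x^qwg$ is continuous in $\e$. Since $\bar w(y)-\bar w_0(y)\le\e yw(y)$, we have
\[
E_w\le E_{w_0}+C\e(1+Z(\e)),
\]
with $C$ independent of $n$. Choose $\e_0\in(0,1]$ with $C\e_0(1+2Z_0)\le\eta$. For $\e\le\e_0$, \eqref{Z0} shows that $Z(\e)\le2Z_0$ implies $Z(\e)\le Z_0$. As $Z(0)\le Z_0$, we get $Z(\e_0)\le Z_0$. Letting $n\to\infty$ gives $\int e^{(\theta+\e_0)x}g<\infty$, contrary to the definition of $\theta$.

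\emph{Step 3: pointwise bounds.} For $t>\theta$ we have $\Gamma(t)>1$, so \eqref{lower} holds. On the other hand, \eqref{flux} gives
\begin{equation}\label{upper}
J(x)\le\bk\iint_{y<z,\ y+z>x}\Big(1+\frac{2x}y\Big)\nu(\mathrm dy)g(z)\de z .
\end{equation}
This is at most $C_t(1+x)e^{-tx}$ if $t=0$ or $0<t<\theta$. Hence $x^{-1}\ln J(x)\to-\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertions are contained in Theorem~\ref{thm:zero}. By Theorems~\ref{thm:fat} and~\ref{thm:thin}, every profile has $m\le1$, and profiles with $m=1$ are thin. So Theorem~\ref{thm:alt} with $m_0=1$ provides a thin profile.

Let $m_c$ be the infimum of $m$ over thin profiles. It is positive by \eqref{mlow}. If $m_c=1$, it is attained. If $m_c<1$, Lemmas~\ref{lem:comp}--\ref{lem:mom} (with $h_n=0$) show that a subsequence of a minimizing sequence converges to a thin profile with $m=m_c$. Hence $\rc=m_c/(1-m_c)$ is attained.

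For $m_0<m_c$ the second case in Theorem~\ref{thm:alt} cannot occur. So there is a profile with $m=m_0$, and no such profile is thin. Theorem~\ref{thm:fat} now gives (i).

Theorem~\ref{thm:thin} gives (ii), because $\Gamma$ is strictly increasing where finite and \eqref{theta} is the equation $\Gamma(\theta)=1$. It also gives the first part of (iii).

Finally, let $m=1$ and assume \eqref{K3}. Then $\int_0^x\kappa(y/x)\nu(\mathrm dy)\ge1-Cx^{-\delta}$. For $q\ge1$ we have $\Lambda_q\ge q+1$, so \eqref{weak} gives $qN_q\ge(q+1)(N_q-CN_{q-\delta})$. Thus $N_q\le C(q+1)N_{q-\delta}$. By induction $N_{n\delta}\le C^nn!$, and $\int e^{cx^\delta}g<\infty$ for some $c>0$. By \eqref{upper}, $J(x)\le C(1+x)G(x/2)$, which completes the proof of (iii).
\end{proof}

\section{Finiteness of the critical exponent}\label{s:half}

\begin{proof}[Proof of Theorem~\ref{thm:half}(i)]
By Lemmas~\ref{lem:comp} and~\ref{lem:limit}, it suffices to exclude a profile with $m=1$. Such a profile is thin. By assumption we can choose $c,\vartheta,\eta>0$ and $s_1\in(0,1)$ such that
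\[
c':=\frac{c^2}{2\vartheta}<1,\qquad\kappa(s)\ge\max\{1-c\sqrt s,\ \vartheta+\eta\}\quad\text{on }[0,s_1].
\]
For integers $q\ge2$ we have $\Lambda_q(s)\ge(q+1)(1+qs/2)$. Hence, on $[0,s_1]$,
\[
\frac{\kappa(s)\Lambda_q(s)}{q+1}\ge1-c\sqrt s+\frac{(\vartheta+\eta)qs}2\ge1-\frac{c'}q+\frac{\eta qs}2 .
\]
Since $\int y\de\nu<\infty$, for all large $q$ and all $x\ge1$ we have
\[
\nu((s_1x,\infty))\le\frac Cx\le\frac{\eta q}{2x}\int_0^{s_1}y\de\nu .
\]
Therefore $\int_0^x(\kappa\Lambda_q)(y/x)\nu(\mathrm dy)\ge(q+1)(1-c'/q)$ for $x\ge1$. Now \eqref{weak} gives
\[
\frac q{q+1}N_q\ge\Big(1-\frac{c'}q\Big)(N_q-1).
\]
As $c'<1$, this implies $N_q=O(q)$. But $N_q\ge2^qG(2)$ and $G(2)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}(ii)]
Let $\omega(s)=1/(1+A\sqrt s)$. For the kernel \eqref{KA} and $s\le1$,
\[
\kappa(s)=\omega(s)+s^{1+a}\omega(1/s)\le(1+s)\omega(s),
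\]
and \eqref{K3} holds with $\delta=\frac12$. Suppose that a profile satisfies $\int e^{C\sqrt x}g<\infty$ for all $C$. Define
\[
d(x)=1-\int_0^\infty\omega(y/x)\nu(\mathrm dy)=1-m+\int_0^\infty\frac{A\sqrt y}{\sqrt x+A\sqrt y}\,\nu(\mathrm dy),\qquad u=\frac1d .
\]
Since $m\le1$, the function $u\ge1$ is increasing and $u/\sqrt x$ is decreasing. Thus $0\le xu'\le u/2$ and $u\le C(1+\sqrt x)$. In particular, all the integrals below are finite.

\emph{Step 1: there is an absolute constant $C_0$ such that}
\begin{equation}\label{C0}
\int ue^{3u/2}\,xg\de x\le C_0\int xg\de x .
\end{equation}
Let $\psi(x)=\int_0^xe^{7u/4}$. This function is convex and vanishes at $0$, so $D\psi(x,y)\ge x\psi'(x)+\psi(x)$ for all $x,y>0$. For the kernel \eqref{KA}, the first line of \eqref{weak} can be written as
\[
\int x\psi'g=\int_0^\infty\!\!\int_0^\infty\omega(y/x)D\psi(x,y)\,\nu(\mathrm dy)g(x)\de x\ge\int(1-d)(x\psi'+\psi)g .
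\]
Integrating $(x\psi')'\le(1+\frac78u)\psi'$ gives $x\psi'\le(1+\frac78u)\psi$. Hence
\[
\int(1-d)\psi g\le\int d\,x\psi'g\le\int\big(d+\tfrac78\big)\psi g,
\]
that is, $\int\psi g\le16\int d\,\psi g$. The set $\{u>32\}$ contributes at most $\frac12\int\psi g$ to the right-hand side, and on its complement $\psi\le e^{56}x$. So $\int\psi g\le32e^{56}\int xg$. Since $\psi\ge xe^{7u/4}/(2u)$, we obtain \eqref{C0}.

\emph{Step 2.} Now take $\psi(x)=\exp\big(\frac32\int_1^xu(t)\de t/t\big)$, so that $x\psi'=\frac32u\psi$. Let $s=y/x\le1$ and $r=\frac32su(x)$. Since $u(t)/t$ decreases, $\psi(x+y)\le e^r\psi(x)$. Therefore
\[
D\psi(x,y)\le\psi(x)\Big(\frac{e^r-1}s+e^r\Big)\le\psi(x)\Big(\frac32u(x)+1\Big)e^r .
\]
Moreover $r\le\frac32\sqrt s\,u(y)$, and so
\[
(1+s)e^r\le1+(r+s)e^r\le1+\tfrac52\sqrt s\,u(y)e^{3u(y)/2}.
\]
Using $\sqrt s\,\omega(s)=(1-\omega(s))/A$, we find
\[
\int_0^x\kappa(s)e^r\,\nu(\mathrm dy)\le1-d(x)+\frac5{2A}\int_0^\infty\frac{1-\omega(y/x)}{y^{1+a}}\;u(y)e^{3u(y)/2}\;yg(y)\de y .
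\]
In the last integral the fraction decreases in $y$, while $ue^{3u/2}$ increases. By Chebyshev's integral inequality for the measure $yg\de y$ and by \eqref{C0}, the integral is at most
\[
C_0\int(1-\omega(y/x))\,\nu(\mathrm dy)\le C_0d(x).
\]
If $A\ge A_0:=10C_0$, then \eqref{weak} gives
\[
\int\tfrac32u\,\psi g\le\int\big(\tfrac32u+1\big)\big(1-\tfrac34d\big)\psi g\le\int\big(\tfrac32u-\tfrac18\big)\psi g,
\]
which is absurd. So no profile is exponentially bounded, and $\rc=\infty$ by Theorem~\ref{thm:main}(ii).
\end{proof}

\section{Profiles beyond the critical exponent}\label{s:range}

\begin{proof}[Proof of Theorem~\ref{thm:range}(i)]
The kernel satisfies \eqref{K1}, and $\kappa(s)=1+O(s^{\min\{1,r\}})$. Symmetrizing \eqref{weak} with $\psi=x^r$ gives $rN_r=(1+r)mN_r$. Hence every profile with $N_r<\infty$ has exponent $r$. This applies to thin profiles and, by Theorem~\ref{thm:fat}, to any profile with $\rho>r$. The conclusion follows from Theorem~\ref{thm:main}.
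\end{proof}

For part (ii) we add two bumps to the function $\kappa\equiv1$. The first makes the measure $\nu$ of a thin profile more spread out than that of a profile with a certain smaller value $m_1$ of $m$. The second, placed at a much smaller size ratio, then excludes only the latter.

Fix a continuous $\phi\ge0$ supported in $[-1,1]$ with $\int\phi=1$. Fix also a continuous $\zeta:\R\to[0,1]$ supported in $[-3,3]$ and equal to $1$ on $[-2,2]$. For $\sigma\in(0,\frac1{15})$ put $H=\sigma^{-3}$, define $m_1$ by $\sigma(e^{Hm_1}-1)=\frac15$, and set
\[
\kappa_a(s)=1+\sigma Ha\,\phi\Big(a\ln\frac\sigma s\Big),\qquad b(s)=\frac2{m_1}\zeta(a\ln s),\qquad B(\nu)=\sup_{x>0}\int b(y/x)\,\nu(\mathrm dy).
\]
For fixed $a$, the functional $B$ is narrowly continuous, because the functions $b(\cdot/x)$ are uniformly bounded and equicontinuous in $\ln y$.

\begin{lemma}\label{lem:trap}
Let $\sigma$ be small enough. For all sufficiently large $a$, every profile of $\kappa_a$ has the following properties:
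\begin{enumerate}
\item[(a)] $m\le\frac18$;
\item[(b)] if $m=m_1$, then $B(\nu)>1$;
\item[(c)] if $N_1<\infty$, then $m>m_1$ and $B(\nu)<\frac14$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to take any sequence of profiles with $a\to\infty$, and to verify (a)--(c) along a subsequence. We omit the index $a$ from $g,J,F,G,\nu$. Constants $C$ may depend on $\sigma$ but not on $a$.

\emph{Step 1: concentration.} Since $\kappa_a\ge1$, we have $J\ge FG$. Also $1-G(x)\le x^a$. Hence $F'\ge\frac12x^{-a-1}F$ where $x^a\le\frac12$, and so, for $a\ge1$,
\begin{equation}\label{Fa}
F(x)\le\exp\big(1-x^{-a}/(2a)\big)\qquad\text{for all }x>0 .
\end{equation}
Together with $\nu((x,\infty))\le x^{-a}$, this gives
\[
a\int_{|y-1|>\e}(1+y^{-1})\de\nu\to0\qquad\text{for every }\e>0 .
\]
Write \eqref{flux} as $J=J^0+J^1$, according to $\kappa_a=1+(\kappa_a-1)$. Let
\[
\pi(\mathrm dy,\mathrm dz)=(\kappa_a(y/z)-1)\,\nu(\mathrm dy)g(z)\de z,
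\]
with total mass $P_a$. On the support of $\pi$ we have $|\ln(\sigma z/y)|\le1/a$. Since $\kappa_a\le Ca$, the mass of $\pi$ outside any neighbourhood of $(1,1/\sigma)$ tends to zero.

It follows that $J\ge P_a-o(1)$ on $[2,3]$. As $\int g=1$, this gives $P_a\le C$. Then \eqref{flux} gives $J\le C$ on $(0,2/\sigma]$. Since $1-G(1-\e)\to0$ for every $\e>0$, we deduce that $G(x_a)\to1$ whenever $x_a\to1$. For such $x_a$ we therefore have $J^0(x_a)=F(x_a)+o(1)$.

Pass to a subsequence along which $m_a\to m\ge0$, $P_a\to P$ and $J^0(1/\sigma)\to c_0$. The concentration of $\nu$ at $1$ and the bound on $J$ give
\begin{equation}\label{J0}
J^0(x)=m\Big[G(x)+\int_{x-1}^x(z+1)g(z)\de z\Big]+o(1),
\end{equation}
locally uniformly in $(1,2/\sigma)$.

\emph{Step 2: the limit problem.} Put
\[
x_a(\tau)=(e^\tau/a)^{1/a},\qquad j_a(\tau)=J(x_a(\tau)),\qquad k_a(t)=J(x_a(t)/\sigma).
\]
In the variables $y=x_a(\tau)$, $z=x_a(t)/\sigma$, the measure $\nu$ has density $n_a(\tau)=e^{-\tau}j_a(\tau)$, and $\pi$ has density $\sigma H\phi(t-\tau)n_a(\tau)k_a(t)$. Both families are tight, by \eqref{Fa}, the bound $J\le C$, and the fact that $\{y>\frac32\}$ carries vanishing mass. By \eqref{flux} and Step~1, locally uniformly in $\tau$ and $t$,
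\begin{align*}
j_a(\tau)&=F(x_a(\tau))+\pi(\{y<x_a(\tau)\})+o(1),\\
k_a(t)&=c_0+P+\sigma^{-1}\pi(\{z<x_a(t)/\sigma\})+o(1).
\end{align*}
Apart from the terms $o(1)$, the right-hand sides are locally equi-Lipschitz. So along a subsequence $j_a\to j$ and $k_a\to k$ locally uniformly, and $n_a\to n=e^{-\tau}j$ in $L^1(\R)$, with $\int n=m$. The limits satisfy
\begin{gather}
j(\tau)=\int_{-\infty}^\tau Qn,\qquad Q(\tau)=1+\sigma H\int\phi(t-\tau)k(t)\de t,\qquad j(\infty)=m+P,\label{jeq}\\
k(t)=(c_0+P)\exp\Big(H\int_{-\infty}^t\phi*n\Big),\qquad k(\infty)=c_0+P+P/\sigma .\label{keq}
\end{gather}
In particular $j$, $k$ and $Q$ are nondecreasing, $j'=e^{-\tau}Qj$, and
\begin{equation}\label{alpha}
P=\alpha(c_0+P),\qquad\alpha:=\sigma(e^{Hm}-1).
\end{equation}

We claim that $c_0>0$ if $m>0$. By \eqref{J0}, $J^0(x)\ge mG(x-1)-o(1)$ on $[\frac32,1/\sigma]$. If $c_0=0$, then $G(1/\sigma-1)\to0$. Integrating $J/x$ over $(x,x+\frac12)$ shows that $G(x)\to0$ implies $G(x-\frac12)\to0$, for $\frac32\le x\le1/\sigma-1$. After finitely many steps we reach $G(1)\to0$, contrary to Step~1.

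Hence $\alpha<1$ in all cases. Therefore
\[
m\le H^{-1}\ln(1+1/\sigma)\le\min\{\sigma^2,2m_1\},
\]
which proves (a).

For $1<z<1/\sigma$, \eqref{J0} gives $\limsup J(z)\le m(z+1)+P\le1+P$. Inserting this in \eqref{J0} at $x=1/\sigma$ yields $c_0\le m(3+2P)\le3m+P$. If $m\le m_1$, then $\alpha\le\frac15$, and \eqref{alpha} gives $5P\le3m+2P$. Thus
\begin{equation}\label{Pm}
m\le m_1\quad\Longrightarrow\quad P\le m .
\end{equation}

\emph{Step 3: proof of} (b). Let $m=m_1$. Then $j(\infty)\le2m$ and $j'\ge e^{-\tau}j$, so $j(\tau)\le2m\exp(-e^{-\tau})$. Hence
\[
\int_{|\tau|>2}n\le2m\big(e^{-2}+e^{-e^2}\big)<\frac m3,
\]
and $\liminf B(\nu)\ge\frac43$.

\emph{Step 4: proof of} (c). With $\psi=x$, \eqref{weak} gives $N_1\le2m_aN_1+2\int z\de\pi$. The region $z\le2/\sigma$ contributes $P/\sigma+o(1)$ to the last integral. The rest, where $y>\frac32$, contributes $o(1)N_1$. Since $N_1\ge1$, we obtain $1-2m\le2P/\sigma$. So $P\ge\sigma/4>m$, and $m>m_1$ by \eqref{Pm}.

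Moreover $\sigma Hk\ge\sigma HP\ge1$, and so
\begin{equation}\label{Qk}
\sigma Hk(\tau-1)\le Q(\tau)\le2\sigma Hk(\tau+1).
\end{equation}
Suppose that $\int_{\tau_0}^{\tau_0+6}n\ge m_1/10$ for some $\tau_0$. By \eqref{keq},
\[
\frac{k(\tau_0+7)}{k(\tau_0-1)}\ge e^{Hm_1/10}\ge(5\sigma)^{-1/10}.
\]
Then \eqref{Qk} gives $Q(\tau_0-2)\le2(5\sigma)^{1/10}Q(\tau_0+8)$. Since $j$ is nondecreasing and $m\le2m_1$,
\[
e^{-\tau_0}j(\tau_0+8)\ge m/20,\qquad e^{-\tau_0-9}j(\tau_0+9)\le m .
\]
Put $L=e^{-\tau_0}Q(\tau_0+8)$. Integrating $(\ln j)'=e^{-\tau}Q$ over $[\tau_0+8,\tau_0+9]$ gives $L\le L_0:=e^9\ln(20e^9)$. Integrating over $[\tau_0-2,\tau_0+8]$ gives $j(\tau_0+8)\le e^{e^2L_0}j(\tau_0-2)$. Finally, $j(\tau_0-2)\le mQ(\tau_0-2)$ by \eqref{jeq}. Altogether,
\[
\tfrac1{20}\le2(5\sigma)^{1/10}L_0\,e^{e^2L_0},
\]
which is false for small $\sigma$. So every interval of length $6$ carries $n$-mass less than $m_1/10$. Since $n_a\to n$ in $L^1$, we get $\limsup B(\nu)\le\frac15$.
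\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}(ii)]
Fix $\sigma$ and $a$ as in Lemma~\ref{lem:trap}. For $t\in[0,1]$ and $\e>0$ let
\[
\kappa^{\e,t}(s)=\kappa_a(s)+t\,b(s/\e).
\]
These functions equal $1$ near $s=0$, lie between $1$ and a fixed constant, and converge to $\kappa_a$ locally uniformly on $(0,1]$ as $\e\to0$. By Lemmas~\ref{lem:comp} and~\ref{lem:limit}, any sequence of their profiles with $\e\to0$ and $m$ bounded away from zero has a subsequence converging to a profile of $\kappa_a$.

\emph{Step 1: for all small $\e$, the kernel $\kappa^{\e,1}$ has no profile with $m=m_1$.} Otherwise such profiles converge, along a sequence $\e\to0$, to a profile of $\kappa_a$ with $m=m_1$. By Lemma~\ref{lem:trap}(b), its measure $\nu$ has $B(\nu)>1$. So there are $0<x_0<x_1$ such that the function
\[
b_*(y)=\min_{x\in[x_0,x_1]}b(y/x)
\]
satisfies $\int b_*\de\nu>1$. It is continuous and supported in some interval $(0,Y]$. Hence there is a fixed $t<0$ such that, for small $\e$, Lemma~\ref{lem:min} applies with $X=x_0/\e+Y$ and $X'=x_1/\e$.

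On $[X-Y,X]$ we have $J\ge FG\ge\frac12m_1G(X)$. Therefore $J(x)\ge\frac12m_1G(X)e^{|t|(x-X)}$ on $[X,X']$, and
\[
G(X)\ge\int_X^{X'}\frac{J(x)}x\de x\ge G(X)\,\frac{m_1}{2X'}\int_0^{X'-X}e^{|t|v}\de v .
\]
Since $G(X)>0$, and both $X'$ and $X'-X$ are of order $1/\e$, this is impossible for small $\e$.

\emph{Step 2: for some arbitrarily small $\e$, the kernel $\kappa^{\e,1}$ has a thin profile with $m_1<m<1$.} Apply Remark~\ref{rm:theta} with $m_0=1$ and $\Theta(\nu)=1/\max\{1,4B(\nu)\}$. Recalling that profiles with $m=1$ are thin, we obtain a thin profile $g_\e$ of $\kappa^{\e,t_\e}$, where $t_\e=\Theta(\nu_\e)$. By \eqref{mlow}, along a sequence $\e\to0$ these converge to a profile $g$ of $\kappa_a$. By Lemma~\ref{lem:trap}(a), $m_\e\le\frac17$ for small $\e$.

Since $t_\e B(\nu_\e)\le\frac14$, there is $X$ independent of $\e$ such that
\[
\int_0^x\kappa^{\e,t_\e}(y/x)\,\nu_\e(\mathrm dy)\le\frac17+Cx^{-a}+\frac14\le\frac25\qquad\text{for }x\ge X .
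\]
Then \eqref{weak} with $\psi=x$ gives $N_1(g_\e)\le\frac45N_1(g_\e)+CX$. Hence $N_1(g)<\infty$. By Lemma~\ref{lem:trap}(c), for small $\e$ in the sequence we have $m_\e>m_1$ and $B(\nu_\e)<\frac14$. The latter means that $t_\e=1$.

Fix $\e$ as in both steps, and put $\rho_1=m_1/(1-m_1)$ and $\rho_2=m_\e/(1-m_\e)$. By Theorem~\ref{thm:main}, every exponent in $(0,\rc]$ occurs for the kernel $\kappa^{\e,1}$. So Step~1 forces $\rc<\rho_1$. The thin profiles with exponents $\rc$ and $\rho_2$ are different, and both decay exponentially by Theorem~\ref{thm:main}(ii).
\end{proof}

\end{document}
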